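\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{The Greedy Superstring Algorithm Is $2.8$-Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shortest Common Superstring problem (SCS) asks for a shortest string in which each of finitely many given strings occurs.
The greedy algorithm for SCS keeps merging two strings of maximum overlap until one string is left.
It was long conjectured to be $2$-approximate.
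Chukhin et al.\ recently showed that its approximation ratio lies between $2.4$ and~$3$.

In this paper, we prove that the greedy algorithm is $2.8$-approximate, however ties are broken.
The two known proofs of the bound~$3$ also apply to related algorithms whose ratio is exactly~$3$.
Our proof uses a property that these algorithms lack.
It bounds the number of occurrences of each word, by induction on its length, through a parity argument on the cycles that the greedy algorithm declines to close.
\end{abstract}

\section{Introduction}

The Shortest Common Superstring problem (SCS) asks for a shortest string that has every string of a given finite set as a substring.
It serves as an idealized model of genome assembly and is NP-hard~\cite{GMS80}.
Blum et al.~\cite{BJLTY94} found the first constant-factor approximation.
After a long series of improvements, the factor~$2$ was reached by OpenAI~\cite{OpenAI26}, and Yamano and Shibuya~\cite{YS26} then achieved it in linear time.

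The simplest heuristic for SCS is the greedy algorithm: as long as there are at least two strings, merge two of them whose overlap is the longest.
Tarhio and Ukkonen~\cite{TU88} conjectured that it is $2$-approximate.
The conjecture was refuted by Shibata~\cite{Shibata26}, and Chukhin et al.~\cite{CGH26} raised the lower bound to~$12/5$.
The upper bound went from~$4$~\cite{BJLTY94} to $3.5$~\cite{KS05}, $3.425$~\cite{EMV22}, $3.396$~\cite{EMV23}, and finally~$3$~\cite{CKMS26,CGH26}.

There are two proofs of the bound~$3$, and each has reached its limit.
The first one~\cite{CKMS26,CGH26} plugs an inequality for cycle covers into the analysis of Blum et al.
This inequality is tight, and it gives the same guarantee for the algorithm MGREEDY, whose ratio is exactly~$3$~\cite{CGH26}.
The second one, due to Nikolaev~\cite{Nikolaev26}, counts occurrences of words.
It applies to the locally greedy algorithm, which may merge any pair whose overlap cannot be increased by replacing just one of the two strings.
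The ratio of that algorithm is exactly~$3$ as well~\cite{Nikolaev24,Nikolaev26}.

\subsection*{Our Contributions}

Our main result is the following upper bound.

\begin{theorem}\label{thm:main}
Every output~$g$ of the greedy algorithm satisfies $|g|\le\frac{14}{5}\OPT$.
\end{theorem}

Like Blum et al.~\cite{BJLTY94}, we look at the moments when a current string has the longest available overlap with itself, so that the algorithm has to pass over an edge that would close a cycle.
The innermost of these cycles are known as \emph{culprits}.
Let $W$ be their total length and $O$ the total overlap of their closing edges.
The analysis of Blum et al.\ gives $|g|\le2\OPT+(O-W)$, and the inequality of~\cite{CKMS26,CGH26} says that $O-W\le\OPT$.
We keep the second ingredient and replace the first one.

\begin{theorem}\label{thm:length}
For every execution of the greedy algorithm, with $O$ and~$W$ as defined in Section~\ref{sec:culprits},
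\[|g|\le\frac{12}{5}\OPT+\frac25\,(O-W).\]
\end{theorem}

In fact, we prove a version of this inequality for the number of occurrences of every single word (Theorem~\ref{thm:occurrences}).
The property of the greedy algorithm behind it is the following.
Suppose that, after all merges of overlap at least~$|v|$, some current string ends with~$v$ and some current string begins with~$v$.
Then these are the same string, and no other current string begins or ends with~$v$.
This is false for the locally greedy algorithm, and also for MGREEDY if the strings that it sets aside are counted.

The idea of bounding occurrence counts by induction from longer words to shorter ones, together with the boundary counts $L$ and~$R$ used below, comes from Nikolaev~\cite{Nikolaev26}.
Related recurrences underlie the hierarchical graph of Golovnev et al.~\cite{GKLMN19} and the algorithms of~\cite{OpenAI26,YS26}.
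The way we follow the end of a periodic run in Section~\ref{sec:borders} is close to the proof of the periodicity rule in~\cite{YS26}.
What is new here is to extend a word to the left and to the right at the same time, to cancel the two extensions modulo two, and to pay for what is left by a discharging argument.

Theorem~\ref{thm:main} does not settle the approximation ratio of the greedy algorithm.
It now lies between $12/5$ and~$14/5$, and we have no example suggesting that the upper bound is tight.

\section{Known Technical Results}

Throughout the paper, $\cS$ is a finite set of nonempty strings, called \emph{inputs}, none of which is a substring of another.
By $\OPT$ we denote the length of a shortest common superstring of~$\cS$, and by~$\cF$ the set of nonempty substrings of inputs.
We use ``string'' and ``word'' interchangeably and write $\varepsilon$ for the empty word.
For a nonempty word~$v$, let $|x|_v$ be the number of (possibly overlapping) occurrences of~$v$ in~$x$.
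Let $\pre(v)$ be $v$ without its last letter, and $\suf(v)$ be $v$ without its first letter.
For a statement~$P$, the number $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\subsection{Overlaps and the Greedy Algorithm}

The \emph{overlap} $\ov(s,t)$ is the longest word that is both a proper suffix of~$s$ and a proper prefix of~$t$; here $s=t$ is allowed.
The greedy algorithm starts with $\cS$ as its set of current strings.
At each step, it picks distinct current strings $s,t$ with $|\ov(s,t)|$ as large as possible and glues them along $\ov(s,t)$.
Thus, every current string corresponds to a sequence of inputs.

\begin{lemma}[\cite{BJLTY94}]\label{lem:ends}
In every execution of the greedy algorithm, the overlap of two distinct current strings equals the overlap of the last input of the former with the first input of the latter.
The lengths of the overlaps used by successive merges do not increase.
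\end{lemma}

\subsection{Cycle Covers}

Consider the complete directed graph on~$\cS$, with loops.
Scan its edges $(s,t)$ in any order of nonincreasing $|\ov(s,t)|$, and take an edge unless an edge out of~$s$ or an edge into~$t$ has been taken before.
The result is a \emph{greedy cycle cover}.
The \emph{length} of a cycle is the sum of $|s|-|\ov(s,t)|$ over its edges $(s,t)$.

\begin{theorem}[\cite{CKMS26,CGH26}]\label{thm:cover}
Let $W$ be the total length of the cycles of a greedy cycle cover, and let $O$ be the sum, over these cycles, of the smallest overlap length on the cycle.
Then $O\le\OPT+W$.
\end{theorem}

\section{Closing Words}

Fix an execution of the greedy algorithm with output~$g$.
In this section, we describe it by a tree and reduce Theorem~\ref{thm:main} to an inequality for occurrence counts.
All our definitions are symmetric under reversing the words, and we use the mirror images of statements without further comment.

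\subsection{The Tree of an Execution}

For $\ell\ge1$, consider the moment when exactly the merges of overlap at least~$\ell$ have been made.
The sequences of inputs that form the current strings at this moment are the \emph{$\ell$-blocks}.
Lemma~\ref{lem:ends} and the greedy rule give the following.
\begin{itemize}
\item[$(*)$] If a nonempty word $v\notin\cS$ is a suffix of the last input of a $|v|$-block and a prefix of the first input of a $|v|$-block, then these two blocks coincide.
\end{itemize}
In this case, we say that $v$ \emph{closes} the block and call $v$ a \emph{closing word}.
By~$(*)$, a closing word closes exactly one block.
A \emph{node} is an input or a closing word.

We arrange the nodes in a tree and give each node~$m$ a \emph{left junction} $\lambda(m)$ and a \emph{right junction} $\rho(m)$.
To do so, we replay the execution and keep a list of nodes for each current string.
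Initially, every input forms a list by itself.
For $\ell$ going down to~$0$, we do two things.
\begin{enumerate}
\item We perform the merges of overlap length~$\ell$.
A merge along a word~$z$ concatenates two lists.
If $m$ is the last node of the first list and $m'$ is the first node of the second one, we set $\rho(m)=\lambda(m')=z$.
\item For every closing word~$u$ of length~$\ell$, we take the list $(m_1,\dots,m_k)$ of the block that it closes.
We declare $m_1,\dots,m_k$ to be the \emph{children} of~$u$, set $\lambda(m_1)=\rho(m_k)=u$, and replace the list by~$(u)$.
For $\ell=0$, we treat the only remaining list in the same way with $u=\varepsilon$.
\end{enumerate}
The word $\varepsilon$ is the root of the tree; it is not regarded as a node.
The children of each word form a cycle in which the right junction of a child is the left junction of the next one.
For every node~$m$, the word $\lambda(m)$ is a proper prefix of~$m$ and $\rho(m)$ is a proper suffix of~$m$.
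A closing word is shorter than every closing word below it.

For a nonempty word~$v$, let $L(v)$ be the number of nodes~$m$ such that $v$ is a prefix of~$m$ longer than $\lambda(m)$.
Define $R(v)$ in the same way using suffixes and~$\rho$.
An \emph{inner prefix} of a node~$m$ is a proper prefix of~$m$ that is longer than $\lambda(m)$; \emph{inner suffixes} are defined symmetrically.

\begin{lemma}\label{lem:balance}
If $v$ is a node, then $L(v)=R(v)=1$.
For any other nonempty word, $L(v)=0$ or $R(v)=0$.
An inner prefix~$v$ of a node is not a node, and it has $L(v)\ge1$ and $R(v)=0$.
\end{lemma}
\begin{proof}
For an input~$s$, let $m_0=s,m_1,\dots,m_r$ be the nodes that successively head the list of a current string whose first input is~$s$.
Then $\lambda(m_i)=m_{i+1}$ for $i<r$, and $\lambda(m_r)$ is the overlap along which $s$ is merged with its predecessor, or $\varepsilon$ if there is none.
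Every node lies in exactly one such sequence.
Hence, $L(v)$ is the number of $|v|$-blocks whose first input begins with~$v$.
Similarly, $R(v)$ is the number of $|v|$-blocks whose last input ends with~$v$.

If $v$ is an input, both numbers equal~$1$, because no other input contains~$v$.
If $v\notin\cS$, then, by~$(*)$, both numbers are positive exactly when $v$ is a closing word, and then both equal~$1$.
Finally, an inner prefix~$v$ of~$m$ has $L(v)\ge1$.
If it were a node, both $m$ and~$v$ would be counted by $L(v)$.
So it is not a node, and $R(v)=0$.
\end{proof}

We distinguish three kinds of closing words.
A closing word is \emph{fresh} if its first or last child is an input; we fix such a child and call it the \emph{anchor}.
The remaining closing words are \emph{stale}.
A stale word is a \emph{border} if it has one child, and a \emph{joint} if it has more.
Note that both junctions of the child of a border are equal to that border.

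We also call each closing word either \emph{strong} or \emph{weak}.
Fresh words are strong, joints are weak, and a border is strong exactly when its child is.

\begin{example}
Let $\cS=\{\mathtt{abcab},\mathtt{badba},\mathtt{eeee}\}$.
The words $\mathtt{ab}$, $\mathtt{ba}$, and $\mathtt{eee}$ are fresh, each with one input as its child.
The word $\mathtt{ee}$ is a strong border with child $\mathtt{eee}$, and $\mathtt{e}$ is a strong border with child $\mathtt{ee}$.
If the algorithm merges $\mathtt{abcab}$ with $\mathtt{badba}$ along~$\mathtt{b}$, then $\mathtt{a}$ closes the resulting block.
It is a joint with children $\mathtt{ab}$ and~$\mathtt{ba}$, and $\rho(\mathtt{ab})=\lambda(\mathtt{ba})=\mathtt{b}$.
\end{example}

\subsection{Culprits}\label{sec:culprits}

Following Blum et al.~\cite{BJLTY94}, we call a closing word a \emph{culprit} if all its children are inputs.
Let $\cS'$ be the set of children of culprits, and let
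\[O=\sum_{u\text{ a culprit}}|u|,\qquad W=\sum_{s\in\cS'}\bigl(|s|-|\rho(s)|\bigr).\]

\begin{lemma}\label{lem:culprits}
$O-W\le\OPT$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:balance}, no word is both an inner suffix and an inner prefix.
Therefore, any two inputs $s,t$, equal or not, satisfy
\[|\ov(s,t)|\le\max\{|\rho(s)|,|\lambda(t)|\}.\]
The children of the culprits form cycles that cover~$\cS'$.
By the inequality, the overlap of every edge of these cycles is the corresponding junction.
The shortest junction on a cycle is the culprit itself.
Scan the edges on~$\cS'$ in order of nonincreasing overlap, putting the edges of our cycles first among ties.
By the same inequality, every other edge comes after an edge of our cycles with the same source or the same target.
Hence, our cycles form a greedy cycle cover of~$\cS'$.
It remains to apply Theorem~\ref{thm:cover} to~$\cS'$, whose optimum is at most~$\OPT$.
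\end{proof}

\subsection{Counting Occurrences}

Let $H$ be a shortest common superstring of~$\cS$ with a new letter~$\#$ added in front and a new letter~$\$$ added at the end.
For a nonempty word~$v$, put
\[
c(v)=\sum_{m\text{ a node}}\bigl(|m|_v-|\rho(m)|_v\bigr),\qquad
w(v)=\sum_{s\in\cS'}\bigl(|s|_v-|\rho(s)|_v\bigr),\qquad
o(v)=\sum_{u\text{ a culprit}}|u|_v.
\]
Among the children of any word, the left and the right junctions form the same multiset.
So $c$ and~$w$ do not change if $\rho$ is replaced by~$\lambda$.
Define
\[D(v)=12\,|H|_v+2\,o(v)-2\,w(v)-5\,c(v).\]

\begin{theorem}\label{thm:occurrences}
Every nonempty word~$v$ satisfies $D(v)\ge0$.
If $v$ is a strong closing word, then $D(v)\ge2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:length}]
Sum the inequality $D(a)\ge0$ over the letters~$a$ of the original alphabet.
The sums of $|H|_a$, $o(a)$, and $w(a)$ are $\OPT$, $O$, and~$W$.
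The sum of $c(a)$ is $\sum_m(|m|-|\lambda(m)|)$.
It telescopes along the sequences from the proof of Lemma~\ref{lem:balance} to the total length of the inputs minus the total overlap of the merges, which is~$|g|$.
Thus, $5|g|\le12\OPT+2(O-W)$.
By Lemma~\ref{lem:culprits}, this is at most $14\OPT$.
\end{proof}

For $v\in\cF\setminus\cS$, we say that the direction \emph{right} is \emph{legal} at~$v$ if $v$ is a closing word or $R(v)=0$.
The direction \emph{left} is legal if $v$ is a closing word or $L(v)=0$.
By Lemma~\ref{lem:balance}, at least one direction is always legal.
At an inner prefix only right is legal, and at an inner suffix only left is.

\begin{lemma}\label{lem:recurrence}
Let $v$ be a nonempty word.
\begin{enumerate}
\item If $v\notin\cF$, then $D(v)=12\,|H|_v$.
\item If $v\in\cS'$, then $D(v)\ge5$. If $v\in\cS\setminus\cS'$, then $D(v)\ge7$.
\item If right is legal at~$v$, then, with $b$ ranging over all letters of~$H$,
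\[D(v)=\sum_bD(vb)+2\cdot\bigl|\{\text{culprits ending with }v\}\bigr|-5\cdot[v\text{ is a closing word}].\]
\end{enumerate}
\end{lemma}
\begin{proof}
Outside~$\cF$, the functions $c$, $w$, and~$o$ vanish.
An input~$v$ occurs in no junction and in no node other than itself, so $c(v)=1$, $o(v)=0$, and $w(v)=[v\in\cS']$.

For the third item, we use $|x|_v-\sum_b|x|_{vb}=[v\text{ is a suffix of }x]$.
This difference is zero for $x=H$, and it gives $c(v)-\sum_bc(vb)=R(v)=[v\text{ is a closing word}]$.
The corresponding difference for~$w$ is the number of those nodes counted by $R(v)$ that lie in~$\cS'$.
It is zero: either $R(v)=0$, or the only node counted is the closing word~$v$.
\end{proof}

\section{Proof of the Occurrence Inequality}

We prove Theorem~\ref{thm:occurrences} by induction on decreasing length.
Fix a word~$y$ and assume the theorem for all longer words.
If $y$ is not a closing word, then $D(y)\ge0$ by Lemma~\ref{lem:recurrence}.
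If $y$ is fresh and its anchor~$s$ is, say, its first child, we apply Lemma~\ref{lem:recurrence} to~$y$ and to the inner prefixes of~$s$.
Since $s\in\cS'$ exactly when $y$ is a culprit, we get
\[D(y)\ge D(s)+2\cdot[y\text{ is a culprit}]-5\ge2.\]
For the rest of the section, $y$ is stale.

\paragraph{Overview.}
We apply the recurrence to~$y$ once in each direction and keep applying it to the resulting words.
Each application at a closing word costs~$5$.
When a closing word arises twice, we leave both terms as they are and use the induction hypothesis.
The closing words at which we do pay turn out to be those that cross a certain cut.
A cycle crosses a cut an even number of times.
So if each crossing child brings~$5$, then a crossing word with a crossing child can pay for itself and bring~$5$ to its parent.
The difficulty lies in the stale crossing words with nothing crossing below them.
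Such a word collects~$8$ instead of the required~$10$, and we find the missing~$2$ in Section~\ref{sec:minimal}.
Section~\ref{sec:values} adds everything up and gives $D(y)\ge0$.
Section~\ref{sec:borders} improves this to $D(y)\ge2$ for strong borders.

\subsection{Expanding in Both Directions}

We give every word of~$\cF$ a direction.
The \emph{descent} from a word~$v$ is the sequence that starts with~$v$, moves from a word~$x$ to $\pre(x)$ if $x$ has direction right and to $\suf(x)$ if it has direction left, and ends at~$\varepsilon$.
For a node~$u$, let $Y_u$ be the set of words whose descent contains~$u$, and let $X=Y_y$.
The directions are chosen in order of increasing length, by the following rules.
\begin{itemize}
\item A word that is not a node gets a legal direction. Until Section~\ref{sec:borders}, any legal choice will do.
\item A fresh word gets the direction right if its anchor is its first child, and left otherwise.
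\item A stale word $u\ne y$ gets a direction that puts it in~$X$ if $\pre(u)$ or $\suf(u)$ lies in~$X$.
\item All remaining directions are arbitrary.
\end{itemize}
For every node~$m$, the descent from $\pre(m)$ runs through the inner prefixes of~$m$ to $\lambda(m)$.
Since inner prefixes are not nodes, every node~$u$ satisfies
\begin{equation}\label{eq:junctions}
\pre(m)\in Y_u\iff\lambda(m)\in Y_u,\qquad\qquad\suf(m)\in Y_u\iff\rho(m)\in Y_u.
\end{equation}

A node is \emph{crossing} if exactly one of its two junctions lies in~$X$.
We will repeatedly use the following consequences of the definitions.
\begin{itemize}
\item Every closing word, and also~$\varepsilon$, has an even number of crossing children.
\item A non-crossing closing word other than~$y$ lies in~$X$ exactly when its junctions do.
\item Every crossing stale word lies in~$X$.
\item The word~$y$ is not crossing. All crossing nodes, and all other words of~$X$, are longer than~$y$.
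\end{itemize}

To \emph{expand} a copy of~$v$ to the right means to replace it by one copy of each word~$vb$ that occurs in~$H$; expansion to the left is symmetric.
Start with two copies of~$y$, and expand one to the right and the other to the left.
Then process the longer words in order of increasing length.
\begin{itemize}
\item If $v\in\cF$ is not a node, expand all its copies in the direction of~$v$.
\item If $v$ is a closing word with an odd number of copies, expand one of them in the direction of~$v$.
\item All other copies \emph{stop}.
\end{itemize}
Every copy of a node other than~$y$, or of a word outside~$\cF$, can be traced back through non-nodes of~$\cF$ to an expanded copy of a unique closing word.
We say that this closing word \emph{sends} the copy.
A stopped copy of~$v$ is \emph{worth} $D(v)$, which is nonnegative by the induction hypothesis.
A culprit is \emph{active} if it is crossing or lies in~$X$.

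\begin{lemma}\label{lem:parity}
A node other than~$y$ gets an odd number of copies if and only if it is crossing.
Moreover, $2D(y)+10\ge\Phi$, where
\[\Phi=(\text{total worth of the stopped copies})+4\cdot|\{\text{active culprits}\}|-5\cdot|\{\text{crossing closing words}\}|.\]
\end{lemma}
\begin{proof}
Write $\chi(v)=[v\in X]$.
Let $r(v)$ and $l(v)$ be the numbers of copies of~$v$ expanded to the right and to the left.
We show by induction on length that, for $v\in\cF\setminus\cS$,
\begin{equation}\label{eq:parity}
r(v)\equiv\chi(v)+\chi(\suf(v)),\qquad l(v)\equiv\chi(v)+\chi(\pre(v))\pmod2.
\end{equation}
This is clear for $|v|\le|y|$.
A longer word $v\in\cF$ gets $r(\pre(v))+l(\suf(v))$ copies.
Since $\suf(\pre(v))=\pre(\suf(v))$, this number is congruent to $\chi(\pre(v))+\chi(\suf(v))$.
Together with~\eqref{eq:junctions}, this gives the first claim.
If $v\notin\cS$ has, say, direction right, then $\chi(v)=\chi(\pre(v))$, $l(v)=0$, and $r(v)$ has the parity of the number of copies of~$v$.
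This proves~\eqref{eq:parity}.

By Lemma~\ref{lem:recurrence}, $2D(y)$ equals the total worth of the stopped copies, minus~$10$ for the two expansions of~$y$, minus~$5$ for every crossing closing word, plus the term
\[2\sum_{x\text{ a nonempty suffix of }u}r(x)+2\sum_{x\text{ a nonempty prefix of }u}l(x)\]
for every culprit~$u$.
Walk from~$\varepsilon$ up through the prefixes of~$u$ and then down through its suffixes back to~$\varepsilon$.
If $u$ is active, this walk visits~$X$, so $\chi$ changes at least twice along it.
By~\eqref{eq:parity}, the term of~$u$ is then at least~$4$.
\end{proof}

\subsection{Paying for Minimal Words}\label{sec:minimal}

A crossing stale word is \emph{minimal} if no crossing node lies below it in the tree.

\begin{lemma}\label{lem:exit}
Suppose that a copy of a closing word~$u$ is expanded to the right.
Then $u$ sends a copy to a word outside~$\cF$ or to a node~$T$ with $\lambda(T)\in Y_u$ and $\rho(T)\notin Y_u$.
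\end{lemma}
\begin{proof}
For this proof only, give the direction left to all nonempty substrings of~$H$ outside~$\cF$, and let $Y$ be the set of substrings of~$H$ whose descent contains~$u$.
Thus, $Y\cap\cF=Y_u$.
Call a substring~$v$ of~$H$ an \emph{exit} if $\pre(v)\in Y$ and $\suf(v)\notin Y$.

We first find an exit that is a node or lies outside~$\cF$.
If some node has exactly one junction in~$Y$, then the cycle formed by it and its siblings contains a node that is an exit, by~\eqref{eq:junctions}.
Otherwise, the first child of any closing word in~$Y$ has both junctions in~$Y$, and so lies in~$Y$.
Going down from~$u$, we reach an input $s\in Y$.
Extend an occurrence of~$s$ in~$H$ to the right, one letter at a time.
The last extension ends with~$\$$, as does every nonempty word on its descent, so it is not in~$Y$.
The first extension that is not in~$Y$ is an exit, and it lies outside~$\cF$ because it properly contains~$s$.

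Next, let $v$ be any exit and $x=\suf(\pre(v))$.
If $x\notin Y$, then $\pre(v)$ either equals~$u$ or is an exit with direction right.
If $x\in Y$, then $\suf(v)$ is an exit with direction left.
Hence, $v$ is produced by expanding either $u$ or a shorter exit.
Let $T$ be a shortest exit that is a node or lies outside~$\cF$.
Tracing it back to~$u$, we pass only through non-nodes of~$\cF$, all of whose copies are expanded.
So $u$ sends a copy to~$T$.
\end{proof}

The copy given by this lemma is of no use if $T$ is a weak or crossing closing word.
For these cases, we let each closing word $m\ne y$ issue \emph{tokens} by two rules.
\begin{enumerate}
\item[(T1)] If $m$ is weak, non-crossing, and in~$X$, and its parent is not a border, then $m$ issues one token at its left junction and one at its right junction.
\item[(T2)] If $m$ is crossing, then it issues one token at its junction in~$X$, unless $m$ is the first or last child of a joint that lies in~$X$. In this exceptional case, the junction of~$m$ in~$X$ is its parent.
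\end{enumerate}
A token follows the descent from its junction.
It is \emph{received} by the first word on this descent that is a crossing closing word or equals~$y$.

\begin{lemma}\label{lem:pay}
Every minimal word~$u$ receives a token or sends a copy to one of the following: a word outside~$\cF$, an input, or a strong non-crossing word whose parent is not a border.
\end{lemma}
\begin{proof}
By symmetry, assume that $u$ has direction right.
By Lemma~\ref{lem:exit}, we may assume that it sends a copy to a closing word~$T$ with $\lambda(T)\in Y_u\subseteq X$ and $\rho(T)\notin Y_u$.
The junctions of~$T$ differ, so its parent is not a border.
We may therefore assume that $T$ is weak or crossing.

Consider the sequence formed by~$T$ and the part of the descent from $\lambda(T)$ that precedes~$u$.
It does not contain~$y$, since $u$ is longer than~$y$.
If it contains no crossing closing word, then $T$ issues a token at $\lambda(T)$ by~(T1), and $u$ receives it.

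Otherwise, let $m$ be the last crossing closing word in the sequence.
The descent from its junction in~$X$ reaches~$u$ before any other crossing closing word.
If $m$ issues a token, we are done.
If not, this junction is the parent~$m_1$ of~$m$, and $m_1$ is a joint.
Let $m_1,\dots,m_k$ be the longest sequence in which each $m_{i+1}$ is a border with child~$m_i$.
The descent from~$m_1$ passes through $m_2,\dots,m_k$, with no other nodes in between.
None of the words~$m_i$ equals~$u$, because $m$ lies below them.
Hence, they all precede~$u$ on the descent, lie in~$X$, and are non-crossing.
By~(T1), the weak word~$m_k$ issues tokens at both its junctions.
The descent continues from~$m_k$ through one of these junctions, and $u$ receives that token.
\end{proof}

We now pay~$2$ to every minimal word.
If it receives a token, the issuer pays.
Otherwise, it takes~$2$ from one copy given by Lemma~\ref{lem:pay}.
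Such a copy stops and is worth at least~$2$, and different minimal words take from different copies.

\subsection{Summing over the Tree}\label{sec:values}

We give a \emph{bonus} of~$4$ to every active culprit, and to every strong border that is crossing or equals~$y$.
The bonuses of the first kind are included in~$\Phi$.
A border of the second kind sends a copy to its child~$m$, through the inner prefixes or inner suffixes of~$m$.
Since $m$ is not crossing, it has at least two stopped copies by Lemma~\ref{lem:parity}, each worth at least~$2$.
No minimal word takes from them, and we use two of them to pay the bonus.

Cut the edge between~$y$ and its parent, so that we have two trees, rooted at~$\varepsilon$ and at~$y$.
A closing word or~$\varepsilon$ is \emph{loaded} if a crossing node lies below it in its tree.
For an input~$s$, let $\val(s)$ be the total worth of its copies minus what the minimal words take from them.
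If $u$ is a closing word or~$\varepsilon$, its \emph{income} $I(u)$ is its bonus, if any, plus the sum of $\val(m)$ over its children $m\ne y$.
For a closing word $u\ne y$, let
\[\val(u)=I(u)-5\cdot[u\text{ is crossing}]+2\cdot[u\text{ is minimal}]-2\cdot(\text{number of tokens issued by }u).\]
Call a stopped copy \emph{unused} if it is not a copy of an input, no minimal word takes from it, and it does not pay a bonus.
Adding up the definitions, we obtain
\begin{equation}\label{eq:total}
\Phi\ge I(y)+I(\varepsilon)+2\cdot(\text{number of tokens received by }y)+(\text{total worth of the unused copies}).
\end{equation}

\begin{lemma}\label{lem:values}
The following statements hold.
\begin{enumerate}
\item[(a)] Let $u\in X$ be a stale word that is weak, crossing, or equal to~$y$. Then $I(u)\ge8$, and $I(u)\ge10$ if $u$ is loaded.
\item[(b)] Every crossing node~$u$ has $\val(u)\ge3$. If it is a closing word that issues no token, then $\val(u)\ge5$.
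\item[(c)] Every non-crossing node $u\ne y$ has $\val(u)\ge0$. If it is a closing word, then $\val(u)\ge4$ when $u\in X$, and $\val(u)\ge6$ when $u$ is loaded.
\end{enumerate}
Moreover, $I(\varepsilon)\ge0$, and $I(\varepsilon)\ge6$ if $\varepsilon$ is loaded.
\end{lemma}
\begin{proof}
We argue by induction from the inputs upwards.
Every copy of an input keeps a worth of at least $5-2=3$, and a crossing input has at least one copy.
This proves (b) and~(c) for inputs.
Now let $u$ be a closing word.

\emph{Proof of~(a).}
Suppose first that $u$ is a border with child~$m$.
Then $m$ is non-crossing, lies in~$X$, and is loaded exactly when $u$ is.
If $m$ is weak, then it issues no tokens, so $\val(m)=I(m)$, and (a) for~$m$ applies.
If $m$ is strong, then $u$ has a bonus of~$4$, and (c) for~$m$ applies.

Suppose now that $u$ is a joint.
Its first and last children are distinct closing words with a junction in~$X$.
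Each of them is either non-crossing and in~$X$, with value at least~$4$, or crossing and without a token, with value at least~$5$.
So $I(u)\ge8$.
If both are crossing, then $I(u)\ge10$.
If they are not both crossing but $u$ has a crossing child, then by parity some middle child is crossing, and $I(u)\ge8+3$.
If $u$ is loaded and has no crossing child, then one of its children is loaded and has value at least~$6$, so again $I(u)\ge10$.

\emph{Proof of~(b).}
A crossing word issues at most one token, so it suffices to show that
\[I(u)+2\cdot[u\text{ is minimal}]\ge10.\]
If $u$ is stale, this follows from~(a), since $u$ is either minimal or loaded.
If $u$ is fresh, it sends a copy to its anchor, and no minimal word takes from this copy.
The copy is worth at least~$7$, unless $u$ is a culprit; in that case it is worth at least~$5$, and $u$ has a bonus of~$4$.
If the anchor is crossing, then $u$ has a second crossing child.
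If not, the anchor has a second copy.
Either one adds at least~$3$.

\emph{Proof of~(c).}
If $u$ is weak and in~$X$, then $\val(u)\ge I(u)-4$, and (a) applies.
Otherwise, $u$ issues no tokens, so $\val(u)=I(u)\ge0$.
If $u$ is loaded, then it has two crossing children or a loaded non-crossing child other than~$y$, so $I(u)\ge6$.
The same argument applies to~$\varepsilon$.
If $u\in X$ is not loaded, then all junctions of its children lie in~$X$.
So $u$ is an active culprit, or one of its children is a non-crossing closing word in~$X$.
In both cases, $I(u)\ge4$.
\end{proof}

Let $U$ be the total worth of the unused copies of words outside~$\cF$.
We claim that
\begin{equation}\label{eq:ten}
I(y)+I(\varepsilon)+U\ge10.
\end{equation}
If $y$ is loaded, then $I(y)\ge10$.
If $\varepsilon$ is loaded, then $I(y)+I(\varepsilon)\ge8+6$.
Otherwise, there are no crossing nodes, and in particular no minimal words.
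Lemma~\ref{lem:exit}, applied to~$y$, then gives an unused copy of a substring of~$H$ outside~$\cF$, so $U\ge12$.

By \eqref{eq:total}, \eqref{eq:ten}, and Lemma~\ref{lem:parity}, we have $D(y)\ge0$.
This completes the induction step when $y$ is weak.

\subsection{Strong Borders}\label{sec:borders}

It remains to prove that $D(y)\ge2$ when $y$ is a strong border.
Let $m$ be its child.
Since $y$ is a prefix and a suffix of~$m$, the number $p=|m|-|y|$ is a period of~$m$.
Let $A$ be the two-sided infinite word of period~$p$ with $A[0,|m|)=m$, where $A[i,j)$ consists of the letters at positions $i,\dots,j-1$.
Call a word of~$\cF$ \emph{aligned} if it equals $A[i,j)$ for some $i\le0$ and $j\ge|y|$.

\begin{lemma}\label{lem:aligned}
The descent from an aligned word reaches~$y$ through aligned words.
Both junctions of an aligned node other than~$y$ are aligned; in particular, no aligned node is crossing.
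\end{lemma}
\begin{proof}
Let $v=A[i,j)\ne y$ be aligned.
Then $\suf(v)$ is aligned if $i<0$, and also, after a shift by~$p$, if $j\ge|m|$.
In the remaining case, $v$ is an inner prefix of~$m$, so it is not a node, its direction is right, and $\pre(v)$ is aligned.
Symmetrically, $\pre(v)$ is aligned unless $v$ is an inner suffix of~$m$; then $v$ is not a node, its direction is left, and $\suf(v)$ is aligned.
This proves the first claim.
If $v$ is a node, both $\pre(v)$ and $\suf(v)$ are aligned.
Their descents meet no node, and hence not~$y$, before the junctions of~$v$.
So the junctions are aligned.
\end{proof}

A \emph{route} is a sequence of substrings of~$H$ that starts at~$y$, in which each word is extended by one letter in a legal direction to give the next one, and whose intermediate words are non-nodes of~$\cF$.

\begin{lemma}\label{lem:route}
Either $D(y)\ge2$, or there is a route that starts to the right and ends at a closing word $T^+\ne m$ whose left junction is aligned.
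\end{lemma}
\begin{proof}
Let $s$ be the first input of the block closed by~$y$; it begins with~$m$.
Read $H$ from the start of an occurrence of~$s$ up to its first disagreement with $A[0,\infty)$, which exists because of the letter~$\$$.
We obtain a word $E_0=A[0,j)\,b$ with $j\ge|m|$ and $b\ne A[j]$.
If $E_0$ is a prefix of~$s$, then $L(E_0)\ge1$, since $s$ is the first input of an $|E_0|$-block.
Otherwise, $E_0$ properly contains~$s$ and lies outside~$\cF$.

Let $q$ be the largest multiple of~$p$ with $q+|y|\le j$, and put $E_i=A[i,j)\,b$ for $0\le i\le q$.
Let $k\le q$ be the largest index such that $E_k\notin\cF$ or $L(E_k)\ge1$.
The route has three parts.
\begin{enumerate}
\item Go right from~$y$ to $E_q=A[0,j-q)\,b$. Since $j-q<|m|$, the words in between are inner prefixes of~$m$.
\item Go left from~$E_q$ to~$E_k$. For $i>k$, the word~$E_i$ lies in~$\cF$ and has $L(E_i)=0$.
\item If $E_k\notin\cF$, stop and put $T^+=E_k$. Otherwise, let $T^+$ be a node counted by $L(E_k)$, and go right to~$T^+$ through its inner prefixes.
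\end{enumerate}
The route leaves the prefixes of~$m$ at~$E_q$.
Applying Lemma~\ref{lem:recurrence} along these prefixes and along the route gives
\[D(y)\ge D(m)+D(T^+)-5.\]
If $T^+$ is an input or lies outside~$\cF$, then $D(T^+)\ge5$, and hence $D(y)\ge D(m)\ge2$.
So assume that $T^+$ is a closing word.

Choose $i\equiv k\pmod p$ with $-p<i\le0$, and let $x=A[i,|y|)$.
The word~$x$ is a prefix of $A[k,j)$, and thus a proper prefix of~$T^+$.
It is also equal to~$y$ or to an inner suffix of~$m$, so $R(x)\ge1$.
By Lemma~\ref{lem:balance}, $x$ is not an inner prefix of~$T^+$.
Therefore, $|x|\le|\lambda(T^+)|<|E_k|$, which shows that $\lambda(T^+)$ is aligned.
Finally, if $T^+=m$, then $\lambda(T^+)=y$ forces $i=0$.
Then $E_k=A[0,j-k)\,b$ is a prefix of~$m$, which contradicts $b\ne A[j]=A[j-k]$.
\end{proof}

By this lemma and its mirror image, we may assume that there are two routes.
One starts to the right and ends at a closing word $T^+\ne m$ with aligned left junction.
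The other starts to the left and ends at a closing word $T^-\ne m$ with aligned right junction.
By symmetry, we may also assume that $T^+$ is strong or $T^-$ is weak.

The routes do not depend on the directions, so we can choose the directions to fit them.
Each intermediate word of the first route gets the direction in which that route continues.
We do the same for those intermediate words of the second route that are not on the first one.
Then the right expansion of~$y$ sends a copy to~$T^+$.
The left expansion of~$y$ sends a copy to~$T^-$ or, if the routes meet, another copy to~$T^+$.
We show that each of $T^+$ and~$T^-$ adds~$2$ to the right-hand side of~\eqref{eq:total}, beyond the terms in~\eqref{eq:ten}.

\emph{If $T^+$ is weak or crossing, then $y$ receives a token issued at a left junction.}
Indeed, let $T$ be any weak or crossing closing word with aligned left junction.
If $T$ issues a token there, then $y$ receives it by Lemma~\ref{lem:aligned}.
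If not, then, by (T1) and~(T2), the word $\lambda(T)$ is the parent of~$T$ and is weak.
It is aligned and differs from the strong word~$y$, so its own left junction is aligned.
We repeat the argument with this shorter word, and eventually find the token.
Symmetrically, if $T^-$ is weak or crossing, then $y$ receives a token issued at a right junction, which is a different token.

\emph{If $T^+$ is strong and non-crossing, then every copy that $y$ sends to it is unused and is worth at least~$2$.}
Such a copy stops, and minimal words take only from copies that they send themselves.
Nor does the copy pay a bonus.
Indeed, if the parent of~$T^+$ is a border, then it equals $\lambda(T^+)$, so it is not crossing, and it is not~$y$ because $T^+\ne m$.
The same holds for~$T^-$.

One case remains: $T^-$ is strong and non-crossing, but the left expansion of~$y$ sends its copy to~$T^+$.
Then $T^+$ is strong by our assumption.
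If $T^+$ is non-crossing, both copies sent by~$y$ are unused, as just shown.
If $T^+$ is crossing, then at least one of its copies stops, and stopped copies of crossing closing words are never used.
Either way, we gain~$2$ in addition to what was counted for~$T^+$.

Thus, \eqref{eq:total} and~\eqref{eq:ten} give $\Phi\ge14$, and Lemma~\ref{lem:parity} gives $D(y)\ge2$.
This completes the proof of Theorem~\ref{thm:occurrences}, and hence of Theorems~\ref{thm:main} and~\ref{thm:length}.\qed

\end{document}
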